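\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Ord}[1]{\mathcal{O}\left(#1\right)}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ReP}{\operatorname{Re}}
\newcommand{\ImP}{\operatorname{Im}}

\begin{document}

\title{\bf Exact initial conditions for models of dynamical systems:
when the normal form series converge}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A normal form supplies, as a power series, the initial condition that makes
a centre-manifold model follow a given solution of the full system. We
determine when this series converges, so that algebra alone gives the exact
initial condition. Assume Bruno's arithmetic condition on the frequencies,
which is automatic for models with at most three variables. Then the series
converges for every analytic coupling to the damped modes if and only if the
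model is a linear oscillation up to changes of variables and of time. For
every other analytic model, whatever its dimension and frequencies, a
generic coupling to even one damped mode makes the series diverge. The same
criterion governs the analyticity of the centre manifold.
\end{abstract}

\tableofcontents

\section{Introduction}

When a few modes of a physical system are neutral and the rest are damped,
the long-term evolution takes place on a centre manifold, and is described
by a model that involves the neutral modes only \cite{Car81}. To forecast
with such a model one must know where to start it. A solution $P(t)$ of the
full system that stays near the equilibrium is approached exponentially
quickly by a solution $Q(t)$ on the manifold. But $Q(0)$ is not obtained by
discarding the damped components of $P(0)$, because the transient displaces
the neutral modes while it decays.

Roberts \cite{Rob89} found this displacement to first order in the distance
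from the manifold. Cox \& Roberts \cite{CR95} showed that a normal form
transformation gives it to all orders, with no differential equation to be
solved, and the calculation has since been adapted to computer algebra
\cite{Rob00}. The outcome is a formal power series. Later work bounds the
growth of series of this type, and obtains exponentially small remainders
by stopping at a well-chosen order \cite{IL05,IL10,KBS14}. Such bounds leave
open whether the series can be summed to give $Q(0)$ itself.

Here we decide that question in terms of the model alone. In
Section~\ref{scrit} we state the criterion, which is that the model be
\emph{orbitally linear}, and reduce it to a test on resonant terms. In
Section~\ref{sconv} we prove convergence for such models. The main new step
is the converse, in Section~\ref{sdiv}. We show that convergence forces an
inequality between points on the same complex orbit of the model, and
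Liouville's theorem then eliminates every resonant term that is not a
rescaling of time. This argument needs no information about the dynamics of
the model, which may be degenerate or chaotic, and its own normal form may
diverge. Section~\ref{scomp} relates the results to earlier ones. An
appendix treats models that keep some decaying modes, and slow-manifold
models.

\section{A criterion for systems with centre and stable modes}
\label{scrit}

Throughout we study a real analytic system
\begin{equation}
\dot x=Ax+M(x,y),\qquad \dot y=By+N(x,y),\qquad x\in\R^m,\ y\in\R^n,
\label{sys}
\end{equation}
with $m,n\ge1$ and $M,N=\Ord{|(x,y)|^2}$. The eigenvalues of $A$ are
$i\omega_1,\ldots,i\omega_m$, with each $\omega_j$ real and possibly zero.
Those of $B$ satisfy $\ReP\beta_k<-\beta<0$.

We write $|x|=\max_j|x_j|$ for a point, and $|a|=\sum_j a_j$ for a
multi-index. For a power series $f$, the homogeneous part of degree $d$ is
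$[f]_d$, the sum of the moduli of all the coefficients of that part is
$\|[f]_d\|$, and $\|f\|_r=\sum_d\|[f]_d\|r^d$. This norm is
submultiplicative. The derivative along a vector field $X$ is $\partial_X$,
and that along $Ax$ is $\partial_A$. Constants $C$ may change from line to
line.

\subsection{The series for the initial condition}

The formal centre manifold $y=h(x)$ and the formal model $\dot x=X(x)$ are
determined by
\[
X(x)=Ax+M(x,h(x)),\qquad \partial_Xh=Bh+N(x,h),\qquad h=\Ord{|x|^2}.
\]
Taking $y-h(x)$ as a new variable, again called $y$, turns (\ref{sys}) into
\begin{equation}
\dot x=X(x)+F(x,y)y,\qquad \dot y=By+G(x,y)y,
\label{flat}
\end{equation}
where the matrices $F$ and $G$ vanish at the origin. We call the pair
$(F,G)$ the \emph{coupling}. Changing it affects neither the model, nor the
centre manifold, nor the linear dynamics.

The normal form of Cox \& Roberts introduces a variable $\chi=\Phi(x,y)$
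that obeys the model even off the centre manifold:
\begin{equation}
\frac{d}{dt}\Phi(x,y)=X(\Phi(x,y)),\qquad \Phi(x,0)=x.
\label{phi}
\end{equation}
The initial condition $Q(0)$ is the point of the centre manifold over
$\chi_0=\Phi(P(0))$. At each degree (\ref{phi}) is a linear equation for
$\Phi-x$, whose operator has eigenvalues
\begin{equation}
i(a\cdot\omega-\omega_j)+\textstyle\sum_k b_k\beta_k,\qquad |b|\ge1.
\label{eig}
\end{equation}
These have negative real parts, so the series $\Phi$ exists and is unique.
We say that \emph{the initial-condition series converge} if both $h$ and
$\Phi$ converge near the origin.

\subsection{The criterion}

Call the model \emph{orbitally linear} if $A$ is diagonalisable and some
formal change of variables, tangent to the identity, takes $X$ to
$\varphi(x)Ax$, where $\varphi$ is a scalar series with $\varphi(0)=1$.
Complex coefficients are allowed. This is the geometric form of Bruno's
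condition~A \cite{Bru71,MP26}, imposed here on the model only. Bruno's
arithmetic condition is
\begin{equation}
\sum_{q=1,2,4,8,\ldots}\frac1q\log\frac1{\Delta_q}<\infty,
\label{bruno}
\end{equation}
where $\Delta_q$ is the least of $1$ and the non-zero numbers
$|a\cdot\omega-\omega_j|$ with $|a|\le2q$. It holds for almost all choices
of the frequencies. It always holds when the non-zero frequencies are
commensurable, and in particular when $m\le3$.

We shall prove the following three results.
\begin{enumerate}
\item[IC1] If the model is orbitally linear and (\ref{bruno}) holds, then
the initial-condition series converge. Condition (\ref{bruno}) may be
dropped if $h$, $\varphi$ and the linearising change of variables are known
to converge. In either case there are $r,C>0$ such that, for $|P(0)|<r$, the
sum $Q(0)$ of the series gives
\[
|P(t)-Q(t)|\le Ce^{-\beta t}\qquad\mbox{for all }t\ge0,
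\]
and truncation at degree $d$ alters $Q(0)$ by at most $C(|P(0)|/r)^{d+1}$.

\item[IC2] Let $X$ be any real analytic model that is not orbitally linear,
let $B$ be any stable matrix, and let $\rho>0$ be small enough that
$\|X\|_\rho<\infty$. In the Banach space of real couplings with
$\|F\|_\rho+\|G\|_\rho<\infty$, the series $\Phi$ diverges for all couplings
outside a meagre set. So does its first coefficient, $D_y\Phi(x,0)$.

\item[IC3] For the same $X$, $B$ and $\rho$, the centre manifold series of
\[
\dot x=X(x),\qquad\dot y=By+N(x,y)
\]
diverges for all $N$ outside a meagre subset of the Banach space of real
$N=\Ord{|(x,y)|^2}$ with $\|N\|_\rho<\infty$.
\end{enumerate}
No arithmetic condition enters IC2 or IC3. None of the three results
restricts resonances or Jordan blocks in $B$.

A meagre set has dense complement. So if the model of (\ref{sys}) is not
orbitally linear, then either $h$ already diverges, or an arbitrarily small
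change of the coupling makes $\Phi$ diverge. Under (\ref{bruno}), therefore,
\emph{the initial-condition series converge for every analytic system that
has the same model and the same $B$ as (\ref{sys}) if and only if that model
is orbitally linear.}

\subsection{A test on the resonant terms}
\label{stest}

Suppose $A$ is diagonalisable, and use complex coordinates in which it is
$S=\diag(i\omega_j)$. Orbital linearity is unaffected by changes of
variables tangent to the identity, and by division of the vector field by a
scalar series equal to $1$ at the origin. Consider a field
\begin{equation}
X=Sx+Z(x)+\Ord{|x|^{p+2}},
\label{first}
\end{equation}
where $Z$ is homogeneous of degree $p+1\ge2$ and \emph{resonant}: its $j$th
component contains only monomials $x^a$ with $a\cdot\omega=\omega_j$.
Equivalently, $Z$ commutes with the maps $e^{tS}$, $t\in\C$. Introduce the
weights
\[
\cK=\Big\{\kappa\in\R^m:\ \kappa_j\ge0,\ \textstyle\sum_j\kappa_j=1,\
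\kappa\cdot\omega=0\Big\}.
\]
The test is the identity
\begin{equation}
\sum_j\kappa_j\frac{Z_j(x)}{x_j}=0\qquad\mbox{for all }\kappa\in\cK.
\label{test}
\end{equation}
We need three facts about it.
\begin{enumerate}
\item[T1] If (\ref{test}) holds then $Z=\sigma(x)Sx$ for a scalar polynomial
$\sigma$.
\item[T2] If (\ref{first}) is orbitally linear then (\ref{test}) holds.
\item[T3] If a formal field with linear part $S$ is not orbitally linear,
then finitely many polynomial changes of variables and divisions by
polynomials bring it to the form (\ref{first}) with (\ref{test}) false.
\end{enumerate}

Since $A$ is real, $\sum_j\omega_j=0$. Thus $\cK$ contains
$(1/m,\ldots,1/m)$, whose entries are positive, and so $\cK$ spans the
orthogonal complement of $\omega$. Hence (\ref{test}) says that
$Z_j=i\omega_jx_j\sigma$ for all $j$, with $\sigma$ rational. If $\omega=0$
we take $\sigma=0$. Otherwise two frequencies are non-zero, so $x_j\sigma$
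is a polynomial for two different $j$, and $\sigma$ is a polynomial. This
is~T1.

For T2, take formal coordinates $z_j=x_j+\Ord{|x|^2}$ with
$\partial_Xz_j=i\omega_j\varphi z_j$. The expression
$\Psi=\sum_j\kappa_j\log(z_j/x_j)$ is a series of homogeneous Laurent
polynomials of positive degrees. Because $\kappa\cdot\omega=0$, it satisfies
$\partial_X\Psi=-\sum_j\kappa_jX_j/x_j$. At degree $p$ this reads
\[
\partial_S[\Psi]_p=-\sum_j\kappa_jZ_j/x_j.
\]
The operator $\partial_S$ is diagonal on Laurent monomials. The left side
lies in its range and the right side in its kernel, so both vanish.

For T3, remove the non-resonant terms of lowest degree by the usual
polynomial change of variables. If the resonant terms of that degree satisfy
(\ref{test}), remove them by dividing by $1+\sigma$, and go on to the next
degree. Should this never stop, the transformations converge formally and
the field is orbitally linear.

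\subsection{An example}

The competition model treated in \cite{CR95} is
\[
\dot x=-(1-\alpha)x^2-xy,\qquad \dot y=-y-\alpha(1-\alpha)x^2-y^2.
\]
Here $A=0$, so orbital linearity means $X\equiv0$. This happens just when
$\alpha=1$. Then $h=0$ and $\Phi=x/(1+y)$, which sums the series beginning
$x-xy$ found there. For any other $\alpha$, either the initial-condition
series diverge or an arbitrarily small change of coupling makes them do so.

\section{Orbitally linear models}
\label{sconv}

This section proves IC1. We first make the centre manifold and the
linearisation analytic, which is the only use of (\ref{bruno}), and then
construct $\Phi$.

\subsection{The centre manifold}
\label{scm}

We adapt Bruno's doubling scheme \cite{Bru71}. Write (\ref{sys}) as
$\dot z=V(z)=\Lambda z+R(z)$, with $z=(x,y)$ and $\Lambda=\diag(S,B)$. A
change of variables tangent to the identity, or a division of $V$ by a scalar
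series equal to $1$ at the origin, induces a change of the same kind in the
model. The model therefore stays orbitally linear.

Fix $\theta\in(0,1]$ with $\theta\|(i\nu-B)^{-1}\|\le\frac12$ for all real
$\nu$. Suppose that, for some power $q$ of two and some radius $r$,
\begin{equation}
R=\Ord{|z|^2},\qquad R(x,0)=\Ord{|x|^{q+1}},\qquad \|DR\|_r\le\theta.
\label{ind}
\end{equation}
For $q=1$ and small $r$ this holds with $\theta/2$ in place of $\theta$. In
this subsection $C$ depends only on $\Lambda$.

Put $E=R(x,0)$ and $K=D_yR(x,0)$, and mark components by superscripts. Define
polynomials $W(x)$ and $Z(x)$, with terms of degrees $q+1$ to $2q$, by
requiring that up to degree $2q$
\begin{align*}
\partial_SW^y-BW^y&=E^y+K^yW^y,\\
\partial_SW^x-SW^x+Z&=E^x+K^xW^y,
\end{align*}
with $Z$ resonant and $W^x$ free of resonant terms. The first equation is
solved by a Neumann series, by the choice of $\theta$. The second is solved
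term by term. Thus $\|W\|_r\le Cr/\Delta_q$ and $\|Z\|_r\le Cr$.

The substitution $z\mapsto z+W(x)$ produces the field
$\tilde V=(I+DW)^{-1}V(z+W)$. The terms $DE\,W^x$ and $DW\,Z$, and those
quadratic in $W$, have degree above $2q$, so
\[
\tilde V(x,0)=(Sx+Z,0)+\Ord{|x|^{2q+1}}.
\]
Its model is therefore $Sx+Z+\Ord{|x|^{2q+1}}$. Apply T2 and T1 to the
homogeneous parts of $Z$ in turn; dividing out one part alters the others
only above degree $2q$. We find $Z=\sigma Sx$ with $\|\sigma\|_r\le C$. Hence
$V_+=\tilde V/(1+\sigma)$ satisfies the first two conditions of (\ref{ind})
with $2q$ for $q$.

For the third condition, take a small constant $c$ and set
\[
r_1=r\,(c\Delta_q/q^4)^{1/q},\qquad r_2=r_1\Big(1-\frac1{2q}\Big),\qquad
r_+=r_2\Big(1-\frac1{2q}\Big).
\]
The ranges of degrees in $W$ and $\sigma$ give
\[
\|W\|_{r_1}\le Ccr_1/q^4,\qquad \|DW\|_{r_1}+\|\sigma\|_{r_1}\le Cc/q^3.
\]
For small $c$ we have $r_2+\|W\|_{r_1}\le r_1$, and so
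$\|V(z+W)-V\|_{r_2}\le\|DV\|_{r_1}\|W\|_{r_1}$. It follows that
$\|V_+-V\|_{r_2}\le Ccr_1/q^3$, and by Cauchy's estimate that
$\|DV_+-DV\|_{r_+}\le Cc/q^2$. Choose $c$ so that these increments sum to
less than $\theta/2$. Then (\ref{ind}) persists for all $q$.

By (\ref{bruno}) the radii decrease to a positive limit. Each substitution
maps the new polydisc into the old one, and the norms of $W$, $DW$ and
$\sigma$ are summable. So the composed substitutions, and the products of
the factors $1+\sigma$, converge uniformly on the limiting polydisc. The
limiting field equals $(Sx,0)$ on $y=0$. The image of $y=0$ is thus an
analytic invariant manifold tangent to the centre space, and its Taylor
series must be $h$. On it the model is $\varphi Sx$ in analytic coordinates,
with $\varphi$ analytic.

\subsection{Initial conditions}
\label{sic}

We may now take (\ref{flat}) to be analytic with $X=\varphi(x)Sx$. Choose a
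basis in which $B=\diag(\beta_k)+B_1$, with $B_1$ as small as we please. We
seek the inverse of $\Phi$ in the form $x=\chi+W(\chi,y)$, where $W$ is
strictly nonlinear and $W(\chi,0)=0$. The requirement $\dot\chi=X(\chi)$
becomes
\begin{multline}
\partial_SW+D_yW\diag(\beta_k)y-SW
=(1-\varphi)\partial_SW-D_yW\,[B_1+G(\chi+W,y)]y\\
+\tilde X(\chi+W)-\tilde X(\chi)+F(\chi+W,y)y,
\label{weq}
\end{multline}
where $\partial_S$ acts on $\chi$, and $\tilde X(x)=X(x)-Sx$.

The left side multiplies the coefficient of $\chi^ay^b$ in $W_j$ by the
number (\ref{eig}). The real part of this number is below $-\beta|b|$, and
its imaginary part differs from $a\cdot\omega$ by at most $C|b|$. Its modulus
is therefore at least $c(|b|+|a\cdot\omega|)$, where $c>0$ depends only on
the eigenvalues. So the inverse of the left side has norm at most $1/c$ from
$\|\cdot\|_r$ to
\[
\|W\|_*=\sum_{a,b,j}\big(|b|+|a\cdot\omega|\big)\,|W_{abj}|\,r^{|a|+|b|}.
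\]
This norm bounds $\|W\|_r$, $\|\partial_SW\|_r$ and each
$\|y_l\,\partial W/\partial y_k\|_r$. No other derivative of $W$ occurs on
the right of (\ref{weq}); this is where orbital linearity is used.

Consequently the right side has norm $\Ord{r^2}$ at $W=0$, and Lipschitz
constant $\Ord{r}+C\|B_1\|$ on the ball $\|W\|_*\le r$. It is strictly
nonlinear and vanishes at $y=0$. Taking first $B_1$ and then $r$ small, we
solve (\ref{weq}) by contraction. The inverse function theorem gives an
analytic solution of (\ref{phi}), which by uniqueness is the series $\Phi$.

To see that the resulting initial condition is exact, pair each linearising
coordinate $z_j$ with the one, $z_{j'}$, whose linear part is its complex
conjugate. Each $z_jz_{j'}$ is a first integral of the model. On real points
$\ReP\sum_jz_jz_{j'}$ has a positive definite quadratic part, so the model is
Lyapunov stable. For small $P(0)$, then, $\chi(t)$ stays small and
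$\dot y=(B+G)y$ gives $|y(t)|\le Ce^{-\beta t}$. Since $x-\chi=\Ord{|y|}$,
the same bound holds for $P(t)-Q(t)$. The truncation error follows from
Cauchy's estimate, and IC1 is proved.

\subsection{A simple example}

Let one damped mode modulate the speed of the model:
\begin{equation}
\dot x=(1+f(x)y)X(x),\qquad \dot y=-\lambda y,\qquad\lambda>0.
\label{clock}
\end{equation}
Then $\Phi=x+y\,u(x)X(x)+\Ord{y^2}$, where $\lambda u-\partial_Xu=f$. For the
anharmonic oscillator $\dot z=i(1+z\bar z)z$, and $f=\sum f_{jk}z^j\bar z^k$,
\[
u=\sum_{j,k}\frac{f_{jk}\,z^j\bar z^k}{\lambda-i(j-k)(1+z\bar z)}.
\]
The denominators stay away from zero even when $z\bar z$ is a small complex
number, so $u$ is analytic. An amplitude-dependent frequency is thus no
obstacle to convergence.

\section{All other models}
\label{sdiv}

We prove IC2 and IC3 together. Let $X\not\equiv0$ be analytic, and suppose
that $D_y\Phi(x,0)$ in IC2, or $h$ in IC3, converges on a set that is not
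meagre. We shall deduce that $X$ is orbitally linear.

\subsection{Reduction to a scalar equation}
\label{sred}

Use coordinates in which $A$ has Jordan form. Fix a real, positive definite
quadratic form $g$ that is conserved by the diagonalisable part of $A$. Given
$\lambda$ with $\ReP\lambda\ne0$, and a monomial $x^a$ with $|a|\ge2$, define
formal series $u_0,u_1,\ldots$ by
\begin{equation}
(\lambda-\partial_X)u_0=x^a,\qquad (\lambda-\partial_X)u_l=g\,u_{l-1}.
\label{chain}
\end{equation}
They are uniquely determined, and $u_l$ begins at degree $|a|+2l$. We claim
that for a suitable $\lambda$ there is one constant $C_0$ such that
\begin{equation}
\|[u_l]_d\|\le C_0^{\,d}\qquad\mbox{for all $a$, $l$ and $d$.}
\label{bound}
\end{equation}

The argument follows Ilyashenko \cite{Ily79} and P\'erez-Marco \cite{PM01}.
It uses Bernstein's inequality \cite{Ran95} in this form: if a polynomial of
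degree at most $d$ in a fixed number of variables is bounded by $1$ on a
given real or complex ball, then the sum of the moduli of its coefficients
is at most $C^d$, where $C$ depends only on the ball.

In the case of IC2, the terms of (\ref{phi}) linear in $y$ show that
$U=D_y\Phi(x,0)$ satisfies
\begin{equation}
\partial_XU-DX\,U+U[B+G(x,0)]=-F(x,0).
\label{ueq}
\end{equation}
By induction, $[U]_d$ is a polynomial of degree at most $d$ in finitely many
Taylor coefficients of the coupling. The couplings for which $U$ converges
form the union, over integers $k$, of the closed sets on which
$\|[U]_d\|\le k^d$ for all $d\ge1$. One of these sets must contain a ball.
Apply Bernstein's inequality on each real line through the centre of that
ball. It gives $\|[U]_d\|\le C^d$ uniformly on any bounded set of couplings.

Take a row vector $\ell\ne0$ with $\ell B=\beta_1\ell$, and set
\[
\lambda=-\beta_1,\qquad G=s\,g(x)I\quad(-1\le s\le1),\qquad F=x^aX(x)\ell.
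\]
Because $U$ is linear in $F$, we may treat the real and imaginary parts of
$F$ separately, and rescale them by their norms, which are at most $C^{|a|}$.
Substitution in (\ref{ueq}) shows that
\[
U=\Big(\sum_l s^lu_l\Big)X\ell.
\]
Only degrees $d>|a|$ occur. So Bernstein's inequality in $s$ gives
$\|[u_lX]_d\|\le C^d$ for all $a$, $l$ and $d$.

To remove the factor $X$, choose a component $X_i\not\equiv0$, beginning at
degree $e$ say, and a closed ball on which $[X_i]_e$ does not vanish. For $x$
in that ball, both $\zeta^e/X_i(\zeta x)$ and $\zeta^{-e}(u_lX_i)(\zeta x)$
are holomorphic on a fixed small disc of $\zeta$, with bounds independent of
$x$, $a$ and $l$. Cauchy's estimate for their product gives
$|[u_l]_d(x)|\le C^d$ on the ball. One more use of Bernstein's inequality
gives (\ref{bound}).

In the case of IC3, induction shows that $[h]_d$ is a polynomial of degree at
most $d-1$ in the coefficients of $N$. As before, $\|[h]_d\|\le C^d$ on
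bounded sets of $N$. Take $N=s\,g(x)y+x^av$, where $Bv=\beta_1v$ and $v\ne0$,
and put $\lambda=\beta_1$. Then $h$ is linear in the forcing $x^av$, and
equals $-\sum_l(-s)^lu_l\,v$. Again (\ref{bound}) follows.

From here on we use only (\ref{bound}).

\subsection{Jordan blocks}
\label{sjordan}

Suppose $A$ is not diagonalisable. Then for some real $\nu$ there are
independent linear forms $L_1$ and $L_2$ with
\[
\partial_AL_1=i\nu L_1+L_2,\qquad \partial_AL_2=i\nu L_2.
\]
We take them real if $\nu=0$. Let $L_3$ be the complex conjugate of $L_2$.
Then $\partial_A(L_1L_3)=L_2L_3$ and $\partial_A(L_2L_3)=0$, so
\[
(\lambda-\partial_A)^{-1}(L_1L_3)^k
=\sum_{l=0}^k\frac{k!}{(k-l)!\,\lambda^{l+1}}(L_1L_3)^{k-l}(L_2L_3)^l.
\]
At a point where $L_1=0$ and $L_2=L_3=1$ this equals $k!/\lambda^{k+1}$. But
(\ref{bound}), applied to the lowest terms of $u_0$, bounds it by $C^k$. So
$A$ is diagonalisable. Henceforth $A=S$ and $\partial_Sg=0$.

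\subsection{An inequality along orbits}
\label{sray}

Let $\Omega$ be a polydisc about the origin on which $X$ is holomorphic and
$C_0|x|\le\frac12$. By (\ref{bound}), every $u_l$ is holomorphic there, with
\begin{equation}
|u_l(x)|\le2(C_0|x|)^{|a|+2l}.
\label{point}
\end{equation}
Call two points \emph{connected} if they are joined by a path in $\Omega$
satisfying $x'(\tau)=c(\tau)X(x(\tau))$, where $c$ is continuous and may be
complex. Write $|\xi|^\kappa=\prod_j|\xi_j|^{\kappa_j}$. The central step of
the proof is the following.
\begin{enumerate}
\item[R] Let $\xi\in\C^m$ satisfy $g(\xi)\,\xi_1\cdots\xi_m\ne0$, and let
$\delta>0$. Suppose that, for every sufficiently small $\epsilon>0$, the
point $\epsilon\xi$ is connected to a point of norm at most $\epsilon\delta$.
Then $|\xi|^\kappa\le C_0\delta$ for all $\kappa\in\cK$.
\end{enumerate}
The connecting paths may be arbitrarily long.

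To prove R, fix $\kappa$. For large integers $k$ put
\[
a_j=\lfloor k\kappa_j\rfloor,\qquad
J=\big\lceil k/\sqrt{\log k}\,\big\rceil,\qquad d=|a|+2J.
\]
Then $|a\cdot\omega|\le\sum_j|\omega_j|$, and as $k\to\infty$
\begin{equation}
d/k\to1,\qquad J/d\to0,\qquad (J!)^{1/d}\to\infty.
\label{scales}
\end{equation}
We estimate $u_J$ in two ways.

First fix $\epsilon$, and a path that runs from a point with
$|x(0)|\le\epsilon\delta$ to $x(1)=\epsilon\xi$. By (\ref{chain}) the
functions
\[
v_l(\tau)=\exp\Big(-\lambda\int_0^\tau c\Big)\,u_l(x(\tau))
\]
satisfy $v_l'=-c\,g\,v_{l-1}$ for $l\ge1$. Put
$\Gamma=\int_0^1|c\,g|\,d\tau$ and integrate $J$ times:
\[
|v_J(1)|\le\sum_{l=0}^{J-1}\frac{\Gamma^l}{l!}\,|v_{J-l}(0)|
+\frac{\Gamma^J}{J!}\max_\tau|v_0(\tau)|.
\]
By (\ref{point}) the sum is at most
$2(C_0\epsilon\delta)^d\exp[\Gamma/(C_0\epsilon\delta)^2]$, and $v_0$ is
bounded independently of $k$. Take $d$th roots and use (\ref{scales}). Every
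quantity that depends on the path drops out, leaving
\begin{equation}
\limsup_{k\to\infty}|u_J(\epsilon\xi)|^{1/d}\le C_0\epsilon\delta.
\label{upper}
\end{equation}

Secondly, the lowest term of $u_J$ is known:
\[
[u_J]_d=(\lambda-i\,a\cdot\omega)^{-J-1}g^Jx^a.
\]
Choose $\epsilon_0$ so that $\epsilon_0\xi\in\Omega$ and (\ref{upper}) holds
for $0<\epsilon\le\epsilon_0$. On a neighbourhood of the disc
$|\zeta|\le\epsilon_0$ the functions
\[
\psi_k(\zeta)=\frac1d\log\big|\zeta^{-d}u_J(\zeta\xi)\big|
\]
are subharmonic, and by (\ref{point}) they do not exceed $\log(2C_0|\xi|)$.
The number $|\lambda-i\,a\cdot\omega|$ stays between two positive constants,
and $J/d\to0$. Hence $\psi_k(0)\to\log|\xi|^\kappa$.

Now slit the disc along $[\eta,\epsilon_0]$, where $0<\eta<\epsilon_0$. The
value $\psi_k(0)$ is at most the mean of $\psi_k$ over the boundary, with
respect to harmonic measure at $0$. On the slit,
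$\limsup_k\psi_k\le\log(C_0\delta)$ by (\ref{upper}). If $\mu_\eta$ is the
harmonic measure of the circle, Fatou's lemma gives
\[
\log|\xi|^\kappa\le(1-\mu_\eta)\log(C_0\delta)+\mu_\eta\log(2C_0|\xi|).
\]
An automorphism of the disc carries the slit to $[0,\epsilon_0]$ and the
point $0$ to $-\eta$. Every boundary point of this simply connected slit disc
is regular \cite{Ran95}, so $\mu_\eta\to0$ as $\eta\to0$. This proves~R.

\subsection{The resonant terms}
\label{sres}

Suppose $X$ is not orbitally linear. By T3, an analytic change of variables
tangent to the identity, and a rescaling of time, bring it to the form
(\ref{first}) with (\ref{test}) false. We apply R to orbits that follow the
averaged equation
\begin{equation}
dw/dt=Z(w).
\label{avg}
\end{equation}

Let $w(t)$ solve (\ref{avg}) for $0\le t\le T$, with $w(0)=\xi$ as in R. In
the new variables write the solution through $\epsilon\xi$ as
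$\epsilon e^{\tau S}w_\epsilon(\epsilon^p\tau)$, where $\tau$ is the new time
and is real. The map $e^{\tau S}$ is an isometry and commutes with $Z$, so
\[
dw_\epsilon/dt=Z(w_\epsilon)+\Ord{\epsilon},\qquad
w_\epsilon(0)=\xi+\Ord{\epsilon},
\]
uniformly while $w_\epsilon$ is bounded. By Gronwall's inequality,
$w_\epsilon\to w$ uniformly on $[0,T]$. In the original variables, then,
$\epsilon\xi$ is connected to a point of norm $\epsilon(|w(T)|+o(1))$, and R
gives
\begin{equation}
|w(0)|^\kappa\le C_0|w(T)|\qquad\mbox{for all }\kappa\in\cK.
\label{ineq}
\end{equation}
Continuous dependence on $\xi$ removes the restriction
$g(\xi)\xi_1\cdots\xi_m\ne0$. Furthermore, if $w(t)$ solves (\ref{avg}) then
so does $\zeta w(\zeta^pt)$. Taking $|\zeta|=1$, we see that (\ref{ineq})
holds between the two ends of any straight segment of \emph{complex} time on
which a solution exists.

Take a point $x$ with no coordinate zero, and let $w(t)$ be the solution with
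$w(0)=x$, holomorphic in a disc $|t|<T$. Apply (\ref{ineq}) to the segment
from $t$ back to $0$:
\begin{equation}
|w(t)|^\kappa\le H\qquad\mbox{for all $\kappa\in\cK$, where $H=C_0|x|$.}
\label{apriori}
\end{equation}

This bound prevents blow-up. To see why, we first find for each $t$ a real
$s$ such that $e^{s\omega_j}|w_j(t)|\le H$ for every $j$. When $\omega_j=0$
the requirement is (\ref{apriori}) with $\kappa_j=1$. Each positive frequency
imposes an upper bound on $s$, and each negative frequency a lower bound,
unless the coordinate vanishes. One such upper bound and one such lower bound
are compatible precisely when (\ref{apriori}) holds for the $\kappa$
supported on those two indices. So $s$ exists.

Thus $w(t)$ is the image, under $e^{isS}$, of a point of the polydisc
$|w|\le H$. Solutions of (\ref{avg}) starting in that polydisc exist on a
complex time disc of some fixed radius $t_0$, and $e^{isS}$ maps solutions to
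solutions. So $w$ continues to $|t|<T+t_0$. Repeating the argument, we find
that $w$ is entire and that (\ref{apriori}) holds for all $t\in\C$.

The function $\sum_j\kappa_j\log|w_j(t)|$ is now subharmonic and bounded
above on $\C$. By Liouville's theorem for subharmonic functions \cite{Ran95}
it is constant. Differentiating at $t=0$ gives
$\sum_j\kappa_jZ_j(x)/x_j=0$. This is (\ref{test}), contrary to the choice of
$Z$. So $X$ is orbitally linear, and IC2 and IC3 are proved.

\subsection{Two examples}
\label{sex}

A polynomial, stable and integrable model may still fail the test. Take two
oscillators with a detuning $v$,
\[
\dot z_1=iz_1,\qquad \dot z_2=i(1+v)z_2,\qquad \dot v=0,
\]
coupled as in (\ref{clock}) with $f=\ReP\sum_{k\ge1}(\bar z_1z_2)^k$. Then
\[
u=\ReP\sum_{k\ge1}\frac{(\bar z_1z_2)^k}{\lambda-ikv}.
\]
The coefficient of $(\bar z_1z_2v)^k$ has modulus $k^k/(2\lambda^{k+1})$, so
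the series diverges.

Our second example shows that IC1 needs some arithmetic condition. Choose an
irrational ratio $\omega_1/\omega_2$ for which there are positive integers
$p_k$ and $q_k$, with $d_k=p_k+q_k$ increasing, such that
$\nu_k=p_k\omega_1-q_k\omega_2$ is positive and $\nu_k^{1/d_k}\to0$. The
analytic model
\[
\dot z_1=i\omega_1z_1,\qquad\dot z_2=i\omega_2z_2,\qquad
\dot v=-\sum_k\ImP\big(z_1^{p_k}\bar z_2^{q_k}\big)
\]
is formally linearised by the variable
$v-\sum_k\nu_k^{-1}\ReP(z_1^{p_k}\bar z_2^{q_k})$. Let $0<\delta<1$. The
solution from $z_1=z_2=\epsilon\delta$ and $v=\epsilon$ has
\[
v(t)=\epsilon-\sum_k(\epsilon\delta)^{d_k}\,\frac{1-\cos\nu_kt}{\nu_k}.
\]
This never exceeds $\epsilon$, and is unbounded below, so it reaches zero. If
(\ref{bound}) held, then R, with all the weight on $v$, would give
$1\le C_0\delta$ for every such $\delta$. Hence (\ref{bound}) fails, and by
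Section~\ref{sred} the series diverge for generic couplings.

\section{A comparison with earlier results}
\label{scomp}

Three lines of work lie closest to ours.

The first bounds the rate of divergence. Iooss \& Lombardi \cite{IL05,IL10}
obtain normal forms and invariant manifolds with exponentially small
remainders. Kristiansen, Br{\o}ns \& Starke \cite{KBS14} approximate the
tangent spaces of the stable fibres of slow--fast systems to similar
accuracy. Hibino \cite{Hib99} gives Gevrey orders for singular first-order
equations, a class that includes the first equation of (\ref{chain}). Upper
bounds on coefficients cannot establish divergence, and in the case of IC1
they leave a remainder which the convergent series removes.

The second concerns particular centre manifolds. Loss of smoothness and of
analyticity is discussed by van Strien \cite{vS79}, Sijbrand \cite{Sij85} and
Aulbach \cite{Aul85}. For a planar saddle-node the obstruction is understood
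in detail \cite{MR82,KS24}, and there IC3 is known. In any dimension,
P\'erez-Marco \cite{PM01} shows that a polynomial family of formal invariant
manifolds converges either always or almost never. That principle does not
say which alternative holds; one must still produce a divergent member.
Sections~\ref{sjordan}--\ref{sres} show that one exists for every analytic
model that is not orbitally linear.

The third is Bruno's theory of the full normal form \cite{Bru71}. His
condition~A and his arithmetic condition give convergence. Versions for
invariant subsets are due to Bibikov \cite{Bib79} and, for fields that
preserve the coordinate hyperplanes, to Mart\'{\i}n-Vega \& Panazzolo
\cite{MP26}. Section~\ref{scm} belongs to this tradition, and we claim no new
method there. Bruno also shows that when a normal form violates condition~A,
\emph{some} analytic field with that normal form has a divergent
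normalisation. That does not imply IC2. We fix the analytic model itself, and
we ask only that it be separated from the damped modes, neither part being
normalised. The divisors (\ref{eig}) in this weaker problem are never small,
yet condition~A on the model turns out to be necessary.

\section{Conclusion}

We have identified the models for which the normal form method of Cox \&
Roberts is exact, however the damped modes are coupled. Subject to
(\ref{bruno}), they are the linear oscillations up to changes of variables
and time. With only zero eigenvalues this means a manifold of equilibria.
With just one imaginary pair it means that all the Lyapunov quantities
vanish, which is (\ref{test}) with $\kappa=(\frac12,\frac12)$. For every
other model the series generically diverge, already at first order in the
distance from the centre manifold.

Two matters are not settled. IC2 is a generic statement, and special
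couplings may converge for any model, as $F=0$ shows. And when (\ref{bruno})
fails, we have proved that analytic orbital linearity is sufficient, and that
formal orbital linearity is necessary but not always sufficient. We have not
proved that the analytic property is necessary for those exceptional
frequencies.

\appendix
\section{Other kinds of model}

\subsection{Models with decaying modes}

Consider (\ref{flat}) when the eigenvalues of $A$ have real parts in
$[-\gamma,0]$ and $\ReP\beta_k<-\gamma$. The divisors for $\Phi$ still have
negative real parts. The model, in variables $x=(x_c,x_s)$, is now itself a
system of the form (\ref{sys}), with its own formal centre-manifold model
$X_c$. The criterion applies to $X_c$. \emph{If $X_c$ is orbitally linear and
satisfies (\ref{bruno}), then $\Phi$ converges for every coupling. If $X_c$
is not orbitally linear, then $\Phi$ diverges outside a meagre set of
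couplings.}

For the first claim, apply Section~\ref{sconv} to $X$. It gives analytic
coordinates in which $\dot x_c=\varphi(x_c)Sx_c$ and
$\dot x_s=[A_s+\Ord{|x|}]x_s$, with $A_s$ stable and as nearly diagonal as we
please. In the norm $\|\cdot\|_*$ let $|b|$ count the total degree in $x_s$
and $y$. On monomials that contain $y$, the divisors have real part at most
$-c|b|$, and so modulus at least $c'(|b|+|a\cdot\omega|)$. The new terms in
(\ref{weq}) have small coefficients, and each derivative in $x_s$ is
multiplied by a component of $x_s$. So the contraction of Section~\ref{sic}
applies.

For the second claim, take $g$ and $x^a$ to depend on $x_c$ only, and $\xi$
to lie in the centre space, with the product $\xi_1\cdots\xi_m$ and the
weights $\kappa$ restricted to the centre coordinates. Since $\ReP\lambda>0$,
the series (\ref{chain}) exist, and Sections~\ref{sred}--\ref{sray} are
unchanged. In Section~\ref{sres}, first subtract from $x_s$ a long truncation
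of the formal centre manifold of $X$, and then apply T3 to $X_c$. This gives
\[
\dot x_c=Sx_c+Z(x_c)+E_c,\qquad \dot x_s=A_sx_s+E_s,
\]
where $E_c$ and $E_s$ are $\Ord{|x_c|^{p+2}+|x||x_s|}$. The solution through
$\epsilon\xi$ starts with $x_s=\Ord{\epsilon^2}$. While $x_c=\Ord{\epsilon}$
it has $x_s=\Ord{\epsilon^2e^{-c\tau}+\epsilon^{p+2}}$. The total effect of
$x_s$ on $w_\epsilon$, over $0\le\tau\le T\epsilon^{-p}$, is therefore
$\Ord{\epsilon^2}$. So (\ref{ineq}) holds, and the rest of the argument
involves only $Z$.

\subsection{Slow-manifold models}

Finally let $A$ be nilpotent, and let $B$ have non-zero imaginary
eigenvalues, so that $y$ describes fast oscillations. Resonances then obstruct
$\Phi$ at second order in $y$ \cite{CR95}. But the formal slow manifold, and
the first-order projection $U$ of (\ref{ueq}), are still uniquely determined.
Section~\ref{sdiv} uses $\ReP\lambda\ne0$ only to keep
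$\lambda-i\,a\cdot\omega$ away from zero. Here $\omega=0$ and $\lambda\ne0$,
so the proof stands. Unless $X\equiv0$, the series $U$ diverges for generic
couplings, and the slow manifold series diverges for generic $N$.

\end{document}
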